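\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[Blow-up for the Benney equation]{Finite time blow-up of almost flat falling films in the Benney equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Benney equation describes a thin liquid film falling down an inclined plane. Simulations going back to Pumir, Manneville and Pomeau (1983) indicate that its solutions become unbounded in finite time when the Reynolds number is large. We prove this for periodic films. Suppose that the flat film is linearly unstable with no neutral mode, and that the reduced Reynolds number is large. Then every small perturbation outside a Lipschitz graph of positive codimension blows up in finite time. So does every datum with less energy than the flat film, and this level is sharp. When the reduced Reynolds number is small, small perturbations stay small for all time, although suitable large data still blow up.
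\end{abstract}

\maketitle

\section{Introduction}

We consider spatially periodic solutions of the Benney equation
\begin{equation}\label{physical}
\partial_\tau h+\partial_\xi\left[\frac{h^3}{3}\left(2-2\cot\theta\,h_\xi+\frac{h_{\xi\xi\xi}}{Ca}\right)+\frac{8Re}{15}h^6h_\xi\right]=0 .
\end{equation}
Here $h\ge0$ is the thickness of a viscous film on a plane inclined at an angle $\theta$, normalized to have mean one. The constants $Re$ and $Ca$ are the Reynolds and capillary numbers. The four terms of the flux represent the pull of gravity along the plane, hydrostatic pressure, surface tension and inertia. The equation goes back to Benney \cite{Be} and Gjevik \cite{Gj}, and it is the classical long-wave model for falling films \cite{KRSV}. Setting $\xi=\ell x$ and $\tau=3Ca\,\ell^4t$ with $\ell=(\frac85Re\,Ca)^{-1/2}$, we obtain
\begin{equation}\label{system}
\begin{cases}
\partial_tu+\partial_x\big(u^3\,[\,u_{xxx}+(u^3-\gamma)u_x+\alpha\,]\big)=0,& x\in\T:=\mathbb R/L\mathbb Z,\ t>0,\\[1mm]
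u(x,0)=u_0(x),& x\in\T,
\end{cases}
\end{equation}
where
\[
\gamma=\frac{5\cot\theta}{4Re},\qquad \alpha=2\Big(\frac85\,Re\,Ca^{1/3}\Big)^{-3/2}.
\]
Thus $\alpha$ is small exactly when the reduced Reynolds number $Re\,Ca^{1/3}$ is large. A perturbation $e^{ikx}$ of the flat film $u\equiv1$ has the linear growth rate
\[
\lambda_k=k^2(1-\gamma-k^2).
\]
The flat film is therefore linearly unstable if and only if $\gamma<1$ and $L>L_c:=2\pi/\sqrt{1-\gamma}$.

The best known feature of \eqref{physical} is its breakdown. Pumir, Manneville and Pomeau \cite{PMP} observed numerically that solutions become infinite in finite time when the Reynolds number is large. Rosenau, Oron and Hyman \cite{ROH} computed a boundary in parameter space between the regime where periodic perturbations saturate and the regime where they blow up. This boundary was studied further in \cite{OG,Sch}, and it is commonly taken as the limit of validity of the model. To our knowledge the evidence has remained numerical or formal; see \cite{KRSV,TCP} for accounts.

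Rigorous blow-up results concern the equation without convection,
\begin{equation}\label{gradient}
\partial_tu+\partial_x(u^nu_{xxx}+u^mu_x)=0 ,
\end{equation}
which is a gradient flow. Bertozzi and Pugh \cite{BP1} identified $m=n+2$ as its critical exponent. For $n=1$ and $m\geq3$ they proved in \cite{BP2} that compactly supported data of negative energy blow up; see also the sharp threshold of Bian \cite{Bi}. Chugunova, Pugh and Taranets \cite{CPT} extended the second moment argument of \cite{BP2} to a range of exponents with $0<n<2$. The abstract of \cite{EPJ} announces a proof of blow-up for \eqref{gradient} with supercritical powers. We have not seen that proof and do not use it. Equation \eqref{system} has the exponents $n=3$ and $m=6$, but it is not a gradient flow. Moreover, the question raised in \cite{PMP,ROH} is about data close to the flat film. We shall see that for such data the answer depends on the size of the convection term.

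Put
\[
\Phi(s)=\frac{s^5}{20}-\frac{\gamma s^2}{2},\qquad \nu=u_{xx}+\Phi'(u),
\]
so that the flux in \eqref{system} is $u^3(\nu_x+\alpha)$. Our analysis is built on the energy
\[
\F[u]=\int_\T\Big(\frac12u_x^2-\Phi(u)\Big)dx .
\]
Smooth positive solutions satisfy $\frac{d}{dt}\F=-\D-\alpha\N$, where
\[
\D[u]=\int_{\{u>0\}}u^3\nu_x^2\,dx,\qquad \N[u]=\int_{\{u>0\}}u^3\nu_x\,dx .
\]
For smooth positive $u$ one has $\N=3\int uu_x^3$, which has no sign. So $\F$ is not a Lyapunov functional in general.

Our use of an energy level and a virial identity resembles the strategy that Carrillo and Lin \cite{CL} used for a two-species chemotaxis system, which belongs to the potential well method of Payne and Sattinger \cite{PS}. In \cite{CL} a variational problem fixes a critical level of the energy. The virial functional is a multiple of the energy plus a remainder whose sign comes from supercriticality. Below the critical level, on the unstable side, the virial keeps its sign and forces blow-up. In our setting the level is
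\[
\min\{\F[u]:\ \D[u]=0\}=\F[1],
\]
and we prove that $\F$ does decrease below this level when $\alpha$ is small. No useful second moment is available, so we apply the virial identity on a superlevel set of $u$ and use it to bound $\D$ from below. Deducing blow-up from a superlinear inequality between dissipation and energy is an idea used by Winkler \cite{Wi} for the Keller--Segel system.

\medskip
\noindent\textbf{Main results.} Let
\[
\A=\Big\{u\in H^1(\T):\ u\ge0,\ \int_\T u\,dx=L\Big\}.
\]
We set $\D[u]=\infty$ if $u\notin H^3_{loc}(\{u>0\})$. We work with weak solutions of Bernis--Friedman type \cite{BF}.

\begin{definition}\label{def}
Let $u_0\in\A$ and $T\in(0,\infty]$. A continuous function $u\geq0$ on $\T\times[0,T)$ with $u(\cdot,0)=u_0$ is a \emph{solution} of \eqref{system} if the following hold for every $t<T$:
\begin{enumerate}
\item[$i)$] $u\in L^\infty(0,t;H^1(\T))$, $u_{xxx}\in L^2_{loc}(\{u>0\})$ and $\int_0^t\D[u(s)]\,ds<\infty$;
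\item[$ii)$] $u_t+J_x=0$ in distributions, where $J=u^3(\nu_x+\alpha)$ on $\{u>0\}$ and $J=0$ elsewhere;
\item[$iii)$] the energy inequality
\begin{equation}\label{EI}
\F[u(t)]+\int_0^t\big(\D+\alpha\N\big)[u(s)]\,ds\le\F[u_0].
\end{equation}
\end{enumerate}
A solution is \emph{global} if $T=\infty$. It \emph{blows up} if $T<\infty$ and $\limsup_{t\uparrow T}\|u(t)\|_\infty=\infty$. It is \emph{maximal} if it is global or blows up.
\end{definition}

Positive classical solutions are solutions in this sense. Every $u_0\in\A$ has a solution, and every solution extends to a maximal one (Section \ref{sec:cont}). Our first theorem concerns large reduced Reynolds numbers. We write
\[
\mathcal P=\{(L,\gamma):\ L>0,\ 0\le\gamma<1,\ L/L_c\notin\mathbb N\}.
\]
The last condition says that the flat film has no neutral mode.

\begin{theorem}\label{main}
Let $(L,\gamma)\in\mathcal P$. There are $\alpha_0,\varepsilon_0,C>0$, uniform on compact subsets of $\mathcal P$, such that the following hold for $0\le\alpha\le\alpha_0$.
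\begin{enumerate}
\item[(i)] If $u_0\in\A$ and $\F[u_0]<\F[1]$, then every maximal solution blows up, at a time
\[
T\le C\log\Big(1+\frac1{\F[1]-\F[u_0]}\Big).
\]
\item[(ii)] Let $L>L_c$ and $\mathcal B=\{u_0\in\A:\|u_0-1\|_{H^1}<\varepsilon_0\}$. Every global solution starting in $\mathcal B$ converges to $1$ in $H^1(\T)$. The initial data of these solutions lie in a Lipschitz graph of codimension $2\lfloor L/L_c\rfloor$. In particular, for all $u_0$ in an open dense subset of $\mathcal B$, every maximal solution blows up.
\end{enumerate}
\end{theorem}

The level in (i) cannot be raised, since the flat film is a global solution. If $L>L_c$, then (i) applies to $u_0=1+\varepsilon\cos(2\pi x/L)$ for all small $\varepsilon>0$ and gives $T=O(\log\frac1\varepsilon)$. For the existence of such perturbations, the threshold can be taken independent of the period.

\begin{corollary}\label{cor}
Let $\gamma_1\in[0,1)$. There is $\alpha_*>0$ with the following property. If $0\le\gamma\le\gamma_1$, $0\le\alpha\le\alpha_*$ and $L\ge\frac{15}4L_c$, then for some $j\in\mathbb N$ and all small $\varepsilon>0$ the datum $1+\varepsilon\cos(2\pi jx/L)$ has a solution that blows up.
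\end{corollary}

Fix $\theta\in(0,\pi/2]$, $Ca$ and the period in \eqref{physical}. Then $\alpha\to0$, $\gamma\to0$ and $L\to\infty$ as $Re\to\infty$. So for all large $Re$, arbitrarily small smooth perturbations of the flat film blow up. The second theorem shows that a condition on the Reynolds number is necessary for small data, and unnecessary for large data.

\begin{theorem}\label{second}
Let $L>0$ and $\gamma\in\mathbb R$.
\begin{enumerate}
\item[(i)] For every $R>0$ there are $\alpha_1,K>0$ such that, if $\alpha\ge\alpha_1$, $u_0\in\A$ and $\|u_0-1\|_{H^1}\le R/\alpha$, then every maximal solution is global and satisfies $\sup_t\|u(t)-1\|_{H^1}\le K/\alpha$.
\item[(ii)] For every $\alpha\ge0$ there is $F_1>0$ such that, if $u_0\in\A$ and $\F[u_0]<-F_1$, then every maximal solution blows up, at a time $T\le L^3/(2|\F[u_0]|)$. There are smooth positive data with this property.
\end{enumerate}
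\end{theorem}

\begin{remark}
For $(L,\gamma)\in\mathcal P$ with $L>L_c$, the two theorems establish both regimes found numerically in \cite{ROH}. A small harmonic perturbation stays small if $\alpha\geq\alpha_1$ and blows up if $\alpha\le\alpha_0$. The constants $\alpha_0$ and $\alpha_1$ come from compactness arguments, and we do not locate the transition between them. We do not treat localized perturbations on the whole line. We also do not decide whether the film touches zero before it blows up. Theorems \ref{main} and \ref{second} apply to all maximal solutions, so they need neither positivity nor uniqueness.
\end{remark}

Section \ref{sec:ineq} contains the functional inequalities and the computation of the critical level. Section \ref{sec:cont} constructs solutions and shows that they can be continued while they are bounded. Global existence is proved in Section \ref{sec:global} and blow-up in Section \ref{sec:blow}. Integrals are over $\T$ unless indicated otherwise.

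\section{Virial inequality and energy levels of steady states}\label{sec:ineq}

We begin with the virial inequality, which holds for all parameters.

\begin{lemma}\label{virial}
There is a constant $C_0>0$, locally bounded in $(L,\gamma)\in(0,\infty)\times\mathbb R$, such that every $u\in\A$ with $\D[u]<\infty$ satisfies
\begin{equation}\label{vir}
\frac1{40}\int u^5dx-3\F[u]\le C_0+L^{3/2}\D[u]^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{Nbound}
|\N[u]|\le L^{1/5}\,\D[u]^{1/2}\Big(\int u^5dx\Big)^{3/10}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{Nbound} follows from $|\N|^2\le\D\int u^3$ and H\"older's inequality.

Since $u$ has mean one, $U=\{u>2\}$ is a proper open subset of $\T$, and $u$ is of class $H^3$ near $\overline U$. Define
\[
\sigma=(u-2)\nu-\tfrac12u_x^2-\Phi(u)+\Phi(2).
\]
Then $\sigma_x=(u-2)\nu_x$, and $\sigma=-\frac12u_x^2\le0$ at the endpoints of each component of $U$. Hence, on $U$,
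\[
\sigma\le\int_Uu|\nu_x|\,dx\le\D^{1/2}\Big(\int_Uu^{-1}dx\Big)^{1/2}\le(L\D)^{1/2},
\]
and $\int_U\sigma\le L^{3/2}\D^{1/2}$. On the other hand, integrating by parts on each component,
\[
\int_U\sigma\,dx=\int_U\big[(u-2)\Phi'(u)-\Phi(u)+\Phi(2)\big]dx-\frac32\int_Uu_x^2\,dx .
\]
The bracket equals $\frac15u^5+O(1+u^4)$, and $\frac32\int u_x^2=3\F+\frac3{20}\int u^5-\frac{3\gamma}2\int u^2$. As $u\le2$ outside $U$, we get
\[
\int_U\sigma\,dx\ge\frac1{20}\int u^5dx-3\F-C\Big(1+\int u^4dx\Big).
\]
Young's inequality now gives \eqref{vir}.
\end{proof}

The next two lemmas show that the flat film has strictly less energy than any other state without dissipation. For $\gamma=0$ the first one is contained in \cite[Theorem 6]{LP}. Our proof is different, and uses the classical test for skewness by sign changes of a density.

\begin{lemma}\label{positive}
Let $u\in\A$ be positive and non-constant, with $\D[u]=0$. Then $\F[u]>\F[1]$.
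\end{lemma}

\begin{proof}
The function $\nu$ is constant. Hence $\frac12u_x^2=w(u)$, where $w+\Phi$ is affine, and $u$ oscillates between two consecutive zeros $0<s_-<s_+$ of $w$. The distribution of the values of $u$ has a density $\varrho$, which is proportional to $w^{-1/2}$ on $(s_-,s_+)$ and vanishes elsewhere. Its mean is $1$.

Put $s_0=(s_-+s_+)/2$. For $a\in(s_-,s_0]$ let $t_a=a-s_-$. The function $t\mapsto w(a+t)-w(a-t)$ has second derivative $(a-t)^3-(a+t)^3<0$ on $(0,t_a]$. It vanishes at $0$ and is non-negative at $t_a$, so it is positive on $(0,t_a)$. Therefore $d_a(t)=\varrho(a+t)-\varrho(a-t)$ satisfies
\[
d_a<0\ \text{ on }(0,t_a),\qquad d_a\ge0\ \text{ on }(t_a,\infty).
\]
For $a=s_0$ the function $d_a$ vanishes on $(t_a,\infty)$. Thus $1-s_0=\int_0^\infty t\,d_{s_0}(t)\,dt<0$, and we may take $a=1$. Since $\int_0^\infty t\,d_1(t)\,dt=0$,
\begin{equation}\label{skew}
\frac1L\int(u-1)^3dx=\int_0^\infty t\,(t^2-t_1^2)\,d_1(t)\,dt>0 .
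\end{equation}

Multiplying $u_{xx}+\Phi'(u)=\nu$ by $u-1$, which has mean zero, gives $\int u_x^2=\int(u-1)(\Phi'(u)+\Phi'(1))$. Hence $\F[u]-\F[1]=\int H(u)\,dx$ with
\[
H(s)=\tfrac12(s-1)\big(\Phi'(s)+\Phi'(1)\big)-\Phi(s)+\Phi(1).
\]
We have $H(1)=H'(1)=0$ and $H''(s)=\frac32s^2(s-1)\ge\frac32(s-1)$ for $s\ge0$. So $H(s)\ge\frac14(s-1)^3$, and \eqref{skew} concludes the proof.
\end{proof}

States with dry spots must also be considered, with arbitrary contact angles, because they arise as limits of states with small dissipation.

\begin{lemma}\label{dry}
Let $0\le\gamma<1$. If $u\in\A$ vanishes somewhere and $\D[u]=0$, then $\F[u]>\F[1]$.
\end{lemma}

\begin{proof}
Let $c=\gamma^{1/3}\in[0,1)$, so that $\Phi''(c)=0$. Put $z=u-c$ and
\[
\Psi(z)=\Phi(c+z)-\Phi(c)-\Phi'(c)z=\frac{c^2}2z^3+\frac c4z^4+\frac1{20}z^5 .
\]
Then $\Psi(-c)=-\frac3{10}c^5$ and
\begin{equation}\label{Psi}
\tfrac3{10}c^2t^3\le-\Psi(-t)\le\tfrac12c^2t^3\qquad\text{for }0\le t\le c .
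\end{equation}
Since $u$ has mean one,
\[
\F[u]-\F[1]=L\Psi(1-c)+\int\Big(\frac12z_x^2-\Psi(z)\Big)dx .
\]
Here $\Psi(1-c)>0$, and the integrand is non-negative wherever $z\le0$. It therefore suffices to prove
\[
e:=\int_I\Big(\frac12z_x^2-\Psi(z)\Big)dx\ge0
\]
for each component $I$ of $\{u>0\}$ on which $b:=\max_Iz>0$.

On $I$ we have $z_{xx}+\Psi'(z)=\mu$ for a constant $\mu$. A solution of this equation is symmetric about each of its critical points, and two critical points would make it periodic. So $z$ increases strictly from $-c$ to $b$ and then decreases symmetrically. Moreover,
\[
\tfrac12z_x^2=w(z):=\kappa+\mu z-\Psi(z),\qquad w>0\text{ on }(-c,b),\quad w(-c)\ge0,\quad w(b)=0 .
\]
In particular $\kappa=w(0)\ge0$. Write $e=e_++e_-$, where $e_+$ is the integral over the interval $I_+=I\cap\{z>0\}$. Then $e_-\ge0$. Let $l=|I_+|$. Adding the identities
\[
\int_{I_+}z_x^2=\int_{I_+}z\,(\Psi'(z)-\mu),\qquad \frac12\int_{I_+}z_x^2=\kappa l+\int_{I_+}(\mu z-\Psi(z)),
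\]
we obtain
\begin{equation}\label{eplus}
3e_+=\kappa l+\int_{I_+}\big(z\Psi'(z)-4\Psi(z)\big)dx=\kappa l+\int_{I_+}\Big(\frac{z^5}{20}-\frac{c^2z^3}2\Big)dx .
\end{equation}
This settles the case $c=0$.

Let $c>0$, so that $\kappa>0$. As $\Psi$ is convex on $[0,b]$, we can write $w(z)=(b-z)g(z)$ there, with $g$ increasing and $g(0)=\kappa/b$. Since $|dx|=(2w)^{-1/2}|dz|$, this monotonicity and Chebyshev's integral inequality give
\[
l\le\frac{4b}{\sqrt{2\kappa}},\qquad \frac1l\int_{I_+}z^3dx\le\frac{\int_0^bz^3(b-z)^{-1/2}dz}{\int_0^b(b-z)^{-1/2}dz}=\frac{16}{35}b^3\le\frac12b^3 .
\]
By \eqref{eplus},
\begin{equation}\label{eplus2}
3e_+\ge l\,\big(\kappa-\tfrac14c^2b^3\big).
\end{equation}
For $0<a\le c$, eliminating $\mu$ from $w(-a)\ge0$ and $w(b)=0$ yields
\begin{equation}\label{kappa}
(a+b)\kappa\ge a\Psi(b)+b\Psi(-a).
\end{equation}

If $b\ge c$, we take $a=c$ in \eqref{kappa} and find
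\[
(b+c)\big(\kappa-\tfrac14c^2b^3\big)\ge\tfrac14c^3b^3+\tfrac1{20}cb^5-\tfrac3{10}c^5b\ge0 .
\]
Hence $e_+\ge0$.

If $b<c$, we take $a=b/2$. Then \eqref{Psi} and \eqref{kappa} give $\kappa\ge\frac18c^2b^3$, and so $l\le8/(c\sqrt b)$. By \eqref{eplus2}, $e_+\ge-\frac13cb^{5/2}\ge-\frac13c^{7/2}$. The profile crosses the range $(-c,0)$ twice, and there $\frac12z_x^2-\Psi\ge|z_x|\sqrt{2|\Psi|}$. Thus \eqref{Psi} gives
\[
e_-\ge2\int_0^c\sqrt{\tfrac35c^2t^3}\,dt=\tfrac45\sqrt{\tfrac35}\;c^{7/2}>\tfrac13c^{7/2}.
\]
In both cases $e\ge0$.
\end{proof}

We can now control the convection term by the dissipation, both near the flat film and below its energy level.

\begin{lemma}\label{key}
Let $\mathcal K\subset\mathcal P$ be compact. There are $\delta\in(0,\frac12]$ and $C_*>0$ such that the following hold for all $(L,\gamma)\in\mathcal K$ and all $u\in\A$ with $\D[u]<\infty$. Put $y=\F[1]-\F[u]$.
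\begin{enumerate}
\item[(a)] If $\|u-1\|_\infty\le\delta$, then $\|u-1\|_{H^3}^2+|\N[u]|+|y|\le C_*\D[u]$.
\item[(b)] If $y>0$, then $|\N[u]|+y+y^2\le C_*\D[u]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $v=u-1$ has mean zero, and
\[
\nu_x=v_{xxx}+(1-\gamma)v_x+(u^3-1)v_x .
\]
Since there is no neutral mode,
\begin{equation}\label{gap}
|1-\gamma-k^2|\ge C^{-1}k^2\qquad\text{for }k\in\tfrac{2\pi}L\mathbb Z\setminus\{0\},
\end{equation}
uniformly on $\mathcal K$. Also $\|(u^3-1)v_x\|_2\le C\delta\|v_x\|_2$. For small $\delta$ it follows that $\|v\|_{H^3}^2\le C\|\nu_x\|_2^2\le C\D$. As $\int\nu_x=0$,
\[
|\N|=\Big|\int(u^3-1)\nu_x\,dx\Big|\le C\|v\|_2\|\nu_x\|_2\le C\D .
\]
Finally $|y|\le C\|v\|_{H^1}^2$ by Taylor's formula and $\int v=0$.

(b) If $y>0$, Lemma \ref{virial} gives
\begin{equation}\label{crude}
\int u^5dx+y\le C(1+\D^{1/2}),\qquad |\N|+y+y^2\le C(1+\D).
\end{equation}
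Suppose that (b) fails for every constant. Then there are $(L_j,\gamma_j)\in\mathcal K$ and functions $u_j$ with $y_j>0$ and
\begin{equation}\label{contra}
|\N[u_j]|+y_j+y_j^2>j\,\D[u_j].
\end{equation}
We may assume that $(L_j,\gamma_j)\to(L,\gamma)\in\mathcal K$, and we identify the circles by dilation. By \eqref{crude}, $\D[u_j]\to0$ and $\int u_j^5$ is bounded. Since $y_j>0$, the sequence $u_j$ is bounded in $H^1$. A subsequence converges uniformly and weakly in $H^1$ to some $u\in\A$, and $\F[u]\le\F[1]$.

On compact subsets of $\{u>0\}$ we have $\partial_x\nu_j\to0$ in $L^2$, while $\nu_j\to u_{xx}+\Phi'(u)$ in distributions. Hence $\D[u]=0$. Lemmas \ref{positive} and \ref{dry} force $u\equiv1$. So (a) applies to $u_j$ for large $j$, which contradicts \eqref{contra}.
\end{proof}

\section{A criterion for the continuation of solutions}\label{sec:cont}

This section adapts the construction of Bernis and Friedman \cite{BF}; see also \cite[Section 4]{CPT}. We use the following estimate from \cite[Section 2]{BF}. If $u_t+J_x=0$ and $\sup_t\|u_x\|_2+\|J\|_{L^2_{x,t}}\le B$ on a time interval, then on that interval
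\begin{equation}\label{holder}
|u(x,t)-u(x',t')|\le CB\big(|x-x'|^{1/2}+|t-t'|^{1/8}\big)\qquad\text{for }|t-t'|\le1 .
\end{equation}
Indeed, mollifying in $x$ at scale $r$ changes $u$ by at most $CBr^{1/2}$. The mollified function varies in time by at most $CB|t-t'|^{1/2}r^{-3/2}$, and one takes $r=|t-t'|^{1/4}$.

\begin{lemma}\label{local}
Every $u_0\in\A$ has a solution on a closed interval $[0,t_*]$, where $t_*>0$ depends only on $L,\gamma,\alpha$ and an upper bound for $\|u_0\|_{H^1}$.
\end{lemma}

\begin{proof}
Let $f_\epsilon(s)=s^4/(s+\epsilon)$, and consider the approximate problem
\[
\partial_tu+\partial_x\big(f_\epsilon(u)(\nu_x+\alpha)\big)=0
\]
with smooth positive data of mean one that converge to $u_0$ in $H^1$. By Schauder theory it has a smooth positive solution $u_\epsilon$. This solution continues as long as it is bounded away from zero and obeys a bound of the form \eqref{holder}. Omitting the index on $u_\epsilon$, and setting $G_\epsilon(s)=\frac1{2s}+\frac\epsilon{6s^2}$ so that $G_\epsilon''=1/f_\epsilon$, we compute
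\begin{align}
\frac d{dt}\F[u]&=-\int f_\epsilon(u)\nu_x(\nu_x+\alpha)\,dx,\label{id1}\\
\frac d{dt}\int u_x^2\,dx+\int f_\epsilon(u)u_{xxx}^2\,dx&\le\int f_\epsilon(u)\big(\Phi''(u)u_x+\alpha\big)^2dx,\label{id2}\\
\frac d{dt}\int G_\epsilon(u)\,dx+\int u_{xx}^2\,dx&=\int\Phi''(u)u_x^2\,dx .\label{id3}
\end{align}
Since $\|u\|_\infty\le1+L^{1/2}\|u_x\|_2$, the right side of \eqref{id2} is at most $C(1+\|u_x\|_2^2)^{11/2}$. So up to a time $t_*$ as in the statement, $u_\epsilon$ is bounded in $L^\infty_tH^1_x$ and $j_\epsilon=f_\epsilon(u_\epsilon)^{1/2}\partial_x\nu_\epsilon$ is bounded in $L^2_{x,t}$, uniformly in $\epsilon$. Thus \eqref{holder} holds uniformly. By \eqref{id3}, $\int u_\epsilon^{-2}\le C_\epsilon$. Together with the $C^{1/2}$ bound in $x$, this keeps $u_\epsilon$ away from zero. Hence $u_\epsilon$ exists on $[0,t_*]$.

Along a subsequence, $u_\epsilon\to u$ uniformly and $j_\epsilon\rightharpoonup j$ in $L^2_{x,t}$. Also $f_\epsilon(u_\epsilon)\to u^3$ uniformly. On compact subsets of $\{u>0\}$ the functions $\partial_x^3u_\epsilon$ are bounded in $L^2$, so $j=u^{3/2}\nu_x$ on $\{u>0\}$. The fluxes converge weakly to $u^{3/2}j+\alpha u^3$, which is the function $J$ of Definition \ref{def}. Finally, \eqref{EI} follows from \eqref{id1}. The term linear in $j_\epsilon$ converges, and the quadratic terms are weakly lower semicontinuous.
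\end{proof}

\begin{lemma}\label{extension}
Every solution extends to a maximal solution.
\end{lemma}

\begin{proof}
We have $\D+\alpha\N\ge\frac12\D-\frac{\alpha^2}2\int u^3$. If a solution is bounded on $[0,T)$ with $T<\infty$, then \eqref{EI} therefore gives
\begin{equation}\label{bounded}
\sup_{t<T}\|u(t)\|_{H^1}+\int_0^T\D\,dt<\infty .
\end{equation}
By \eqref{holder}, $u$ extends continuously to $t=T$, and \eqref{EI} holds there by lower semicontinuity. We now apply Lemma \ref{local} repeatedly. The concatenation is a solution, because the energy inequalities add. If the time steps have a finite sum, the $H^1$ norm is unbounded. Then $u$ is unbounded, by \eqref{bounded}.
\end{proof}

We shall also use the following fact. If a solution satisfies $u\ge\frac12$ on $[0,t]$, then $u\in L^2(0,t;H^3)$ and $u_t\in L^2(0,t;H^{-1})$. Hence $u\in C([0,t];H^1)$, and the equation may be tested with $-u_{xx}$.

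\section{Global existence}\label{sec:global}

For large $\alpha$ we compare \eqref{system} with the Kuramoto--Sivashinsky equation
\begin{equation}\label{KS}
\phi_t+\phi_{xxxx}+(1-\gamma)\phi_{xx}+6\phi\phi_x=0\quad\text{on }\T,\qquad\int\phi\,dx=0,
\end{equation}
which is its classical weakly nonlinear limit \cite{KRSV}.

\begin{lemma}[\cite{CEES,Go}]\label{KSlemma}
For each datum in $H^1$ with mean zero, \eqref{KS} has a unique global solution in $L^\infty_{loc}H^1\cap L^2_{loc}H^3$. There is $\rho>0$ such that, for every $R>0$, one can find $K_0,T_0>0$ with the following property. If $\|\phi(0)\|_{H^1}\le R$, then $\|\phi(t)\|_\infty\le K_0$ for $t\geq0$ and $\|\phi(t)\|_{H^1}\le\rho$ for $t\ge T_0$.
\end{lemma}

The cited papers give the absorbing ball in $L^2$. The statement in $H^1$ follows from
\[
\frac d{dt}\|\phi_x\|_2^2+\|\phi_{xxx}\|_2^2\le C\big(\|\phi_x\|_2^2+\|\phi\|_4^4\big),
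\]
by interpolating the right side between $\|\phi\|_2$ and $\|\phi_{xxx}\|_2$.

\medskip
\noindent\textbf{\emph{Proof of Theorem \ref{second} (i).}}
We may assume $R>\rho$. The function $\phi(x,t)=\alpha\,(u(x+3\alpha t,t)-1)$ has mean zero and solves
\begin{equation}\label{rescaled}
\phi_t+\partial_x\Big[q^3\phi_{xxx}+(q^6-\gamma q^3)\phi_x+3\phi^2+\frac{\phi^3}\alpha\Big]=0,\qquad q=1+\frac\phi\alpha .
\end{equation}
Let $\|\phi(0)\|_{H^1}\le R$, and let $t_*$ be the largest time in $[0,T_0+1]$ such that $\|\phi\|_\infty\le K_0+1$ on $[0,t_*]$. A maximal solution exists beyond $t_*$. For large $\alpha$ we have $\frac12\le q\le2$ on $[0,t_*]$, and testing with $-\phi_{xx}$ gives
\[
\frac d{dt}\|\phi_x\|_2^2+\frac18\|\phi_{xxx}\|_2^2\le C\big(1+\|\phi_x\|_2^2\big).
\]
So $\phi$ is bounded in $L^\infty(0,t_*;H^1)\cap L^2(0,t_*;H^3)$ by a constant $K$ independent of $\alpha$. The flux in \eqref{rescaled} is bounded in $L^2_{x,t}$, so \eqref{holder} holds for $\phi$ uniformly.

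We claim that for all large $\alpha$ we have $t_*=T_0+1$ and $\|\phi(t_1)\|_{H^1}\le R$ for some $t_1\in[T_0,T_0+1]$. Otherwise take counterexamples $\phi_j$ with $\alpha_j\to\infty$, and extend each as constant in time after its time $t_{*,j}$. A subsequence converges uniformly. Since $q_j\to1$ uniformly, the limit solves \eqref{KS} up to the time $\lim t_{*,j}$, with datum of norm at most $R$. By Lemma \ref{KSlemma}, $\limsup\|\phi_j(t_{*,j})\|_\infty\le K_0$, and hence $t_{*,j}=T_0+1$ for large $j$. By interpolation the convergence also holds in $L^2(0,T_0+1;H^1)$. Therefore
\[
\lim_{j\to\infty}\int_{T_0}^{T_0+1}\|\phi_j\|_{H^1}^2\,dt\le\rho^2<R^2,
\]
which is a contradiction.

The argument used only \eqref{rescaled} and the maximality of $u$, so it can be restarted at $t_1$. By induction the solution is global and $\|\phi(t)\|_{H^1}\le K$ for all $t$. \qed

\section{Finite time blow-up}\label{sec:blow}

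The first lemma turns a dissipation inequality below an energy level into a bound on the life span.

\begin{lemma}\label{ode}
Let $a\in\mathbb R$, and let $G:(0,\infty)\to(0,\infty)$ be continuous and non-decreasing. Suppose that
\[
(\D+\alpha\N)[f]\ge G\big(a-\F[f]\big)
\]
for all $f\in\A$ with $\F[f]<a$ and $\D[f]<\infty$. For a solution $u$ on $[0,T)$ put
\[
Y(t)=a-\F[u_0]+\int_0^t(\D+\alpha\N)[u(s)]\,ds .
\]
If $Y(t_0)>0$ for some $t_0\in[0,T)$, then $T\le t_0+\int_{Y(t_0)}^\infty dy/G(y)$.
\end{lemma}

\begin{proof}
The function $Y$ is locally absolutely continuous on $[0,T)$, and $a-\F[u(t)]\ge Y(t)$ by \eqref{EI}. Hence $Y'\ge G(Y)$ almost everywhere on $\{Y>0\}$. So $Y$ stays positive after $t_0$, and integration gives the claim.
\end{proof}

From now on, for $(L,\gamma)$ in a compact subset of $\mathcal P$, we take $\delta$ and $C_*$ from Lemma \ref{key} and set $\alpha_0=1/(2C_*)$. For $0\le\alpha\le\alpha_0$ we then have
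\begin{equation}\label{half}
\D+\alpha\N\ge\tfrac12\D\qquad\text{if }\|u-1\|_\infty\le\delta\ \text{ or }\ \F[u]<\F[1].
\end{equation}
By Lemma \ref{key} (b), the hypothesis of Lemma \ref{ode} holds with
\begin{equation}\label{choice}
a=\F[1],\qquad G(y)=\frac{y+y^2}{2C_*}.
\end{equation}
The next two lemmas describe the global solutions that start near the flat film. For a function $v$ on $\T\times[0,\infty)$ we write
\[
\|v\|_*=\sup_{t\ge0}\|v(t)\|_{H^1}+\|v\|_{L^2(0,\infty;H^3)} .
\]

\begin{lemma}\label{small}
Let $0\le\alpha\le\alpha_0$ and let $\varepsilon_0$ be small. If $u=1+v$ is a global solution with $\|v(0)\|_{H^1}<\varepsilon_0$, then $\|v\|_*\le C\varepsilon_0$ and $\|v(t)\|_{H^1}\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Since $u$ is global, Lemma \ref{ode} with \eqref{choice} shows that $Y\le0$ at all times. That is,
\[
\int_0^t(\D+\alpha\N)\,ds\le\F[u_0]-\F[1]\le C\varepsilon_0^2\qquad\text{for all }t\ge0 .
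\]
Suppose that $\|v\|_\infty\le\delta$ on $[0,t]$. Then \eqref{half} and Lemma \ref{key} (a) give $\int_0^t\|v\|_{H^3}^2ds\le C\varepsilon_0^2$. On the same interval,
\begin{equation}\label{H1}
\Big|\frac d{ds}\|v_x\|_2^2\Big|=2\Big|\int v_{xxx}(J-\alpha)\,dx\Big|\le C\|v\|_{H^3}^2 .
\end{equation}
Thus $\|v(t)\|_{H^1}\le C\varepsilon_0$, with $C$ independent of $t$. If $\varepsilon_0$ is small, this implies $\|v(t)\|_\infty\le\delta/2$. By continuity the bounds hold for all times. Finally, $\|v_x\|_2^2$ and its derivative are integrable on $(0,\infty)$ by \eqref{H1}, so $\|v_x\|_2\to0$.
\end{proof}

Let $P_u$ and $P_s$ be the projections onto the Fourier modes with $\lambda_k>0$ and $\lambda_k<0$. On functions of mean zero $P_u+P_s$ is the identity, and the range of $P_u$ has real dimension $2\lfloor L/L_c\rfloor$. The following is the usual Lyapunov--Perron estimate.

\begin{lemma}\label{cone}
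Let $0\le\alpha\le\alpha_0$ and let $\varepsilon_0$ be small. If $1+v$ and $1+\tilde v$ are global solutions as in Lemma \ref{small}, then $\zeta=v-\tilde v$ satisfies
\[
\|P_u\zeta(0)\|_{H^1}\le\|P_s\zeta(0)\|_{H^1}.
\]
\end{lemma}

\begin{proof}
With $u=1+v$, equation \eqref{system} reads
\[
v_t+3\alpha v_x+v_{xxxx}+(1-\gamma)v_{xx}=-\partial_xQ(v),
\]
where
\[
Q(v)=(u^3-1)v_{xxx}+\big(u^6-1-\gamma(u^3-1)\big)v_x+\alpha(3v^2+v^3).
\]
Let $r=Q(v)-Q(\tilde v)$. By Lemma \ref{small} and the embedding $H^1\subset L^\infty$,
\[
\|r\|_2\le C\varepsilon_0\|\zeta\|_{H^3}+C\|\tilde v\|_{H^3}\|\zeta\|_{H^1}.
\]
Hence $\eta:=\|r\|_{L^2(0,\infty;L^2)}\le C\varepsilon_0\|\zeta\|_*$.

The Fourier coefficients satisfy $\partial_t\hat\zeta_k=(\lambda_k-3i\alpha k)\hat\zeta_k-ik\hat r_k$, and $|\lambda_k|\ge C^{-1}k^4$ by \eqref{gap}. So $m_k=k^2|\hat\zeta_k|^2$ obeys
\[
|m_k'-2\lambda_km_k|\le2|k|^3|\hat\zeta_k||\hat r_k|\le|\lambda_k|m_k+C|\hat r_k|^2 .
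\]
We integrate over $(0,t)$ when $\lambda_k<0$. When $\lambda_k>0$ we integrate over $(t,\infty)$ and use $\zeta(t)\to0$. Summing over $k$ gives
\[
\|\zeta\|_*\le C\big(\|P_s\zeta(0)\|_{H^1}+\eta\big),\qquad\|P_u\zeta(0)\|_{H^1}\le C\eta .
\]
For small $\varepsilon_0$ the term $\eta$ in the first inequality can be absorbed. Then $\|P_u\zeta(0)\|_{H^1}\le C\varepsilon_0\|P_s\zeta(0)\|_{H^1}$, and the lemma follows.
\end{proof}

\noindent\textbf{\emph{Proof of Theorem \ref{main}.}}
For (i), apply Lemma \ref{ode} with \eqref{choice} and $t_0=0$. It gives
\[
T\le2C_*\log\Big(1+\frac1{\F[1]-\F[u_0]}\Big),
\]
and a maximal solution with $T<\infty$ blows up by definition.

For (ii), let $\mathcal S$ be the set of $u_0\in\mathcal B$ that have a global solution. The convergence of these solutions is Lemma \ref{small}. By Lemma \ref{cone}, the set $\mathcal S-1$ is the graph of a $1$-Lipschitz map from a subset of the range of $P_s$ to the range of $P_u$. The same is true of its closure. The closure meets each translate of the range of $P_u$ in at most one point, and this range is non-trivial because $L>L_c$. So $\mathcal B\setminus\overline{\mathcal S}$ is open and dense in $\mathcal B$, and every maximal solution starting there blows up. \qed

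\medskip
\noindent\textbf{\emph{Proof of Corollary \ref{cor}.}}
Let $\alpha_*$ be the constant $\alpha_0$ for the compact set $\{0\le\gamma\le\gamma_1,\ \frac54\le L/L_c\le\frac74\}$. The intervals $[\frac{5j}4,\frac{7j}4]$, $j\ge3$, cover $[\frac{15}4,\infty)$. So we can choose $j$ such that $L'=L/j$ satisfies $\frac54\le L'/L_c\le\frac74$. On the circle of length $L'$, with $k=2\pi/L'$,
\[
\F[1+\varepsilon\cos kx]-\F[1]=\frac{L'}4\big(k^2-1+\gamma\big)\varepsilon^2+O(\varepsilon^3)<0
\]
for small $\varepsilon>0$. By Theorem \ref{main} (i) there is an $L'$-periodic solution that blows up, and it is also a solution of period $L$. \qed

\medskip
\noindent\textbf{\emph{Proof of Theorem \ref{second} (ii).}}
Let $F_1\ge C_0$, and let $f\in\A$ satisfy $\F[f]<-F_1$ and $\D[f]<\infty$. By \eqref{vir},
\[
\frac1{40}\int f^5dx+2|\F[f]|\le L^{3/2}\D[f]^{1/2}.
\]
Thus $\D\ge4\F^2/L^3$, and $|\N|\le C\D^{13/20}$ by \eqref{Nbound}. If $F_1$ is large in terms of $L,\gamma,\alpha$, it follows that
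\[
\D+\alpha\N\ge\tfrac12\D\ge2\F^2/L^3 .
\]
Lemma \ref{ode} with $a=-F_1$ and $G(y)=2(y+F_1)^2/L^3$ gives $T\le L^3/(2|\F[u_0]|)$.

Finally, take $\psi\in C_c^\infty(\mathbb R)$ with $\psi\ge0$ and $\int_{\mathbb R}\psi=L/2$. For large $\lambda$, the function $u_0=\frac12+\lambda\psi(\lambda x)$ on $(-L/2,L/2)$ defines a smooth positive element of $\A$. Its energy is at most $C\lambda^3-C^{-1}\lambda^4$, which tends to $-\infty$. \qed

\end{document}
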